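# On the 1/N expansion for the four-slave-boson approach to the Hubbard model at finite temperature: Validity to all orders and exact free-particle limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-component four-slave-boson representation of the Hubbard model is studied at temperature $T>0$. It is proved that, on any finite lattice, the free energy and the density correlation functions have asymptotic expansions to all orders in $1/N$. The mean-field minimum may be paramagnetic, magnetic or inhomogeneous, provided it is unique and nondegenerate and all four bosons condense. The first correction is the continuum Gaussian determinant plus an explicit local term, which reduces in the paramagnet to the "contribution from infinity" of Arrigoni and Strinati. This correction turns out to spoil the free-particle limit at every $T>0$, and no smooth $1/N$ modification of the hopping operator restores that limit at all temperatures. We restore it with one ghost variable per site, which changes neither the saddle point nor the physical case $N=1$. At $U=0$, the partition function, the double occupancy and all fermionic correlation functions then become exact for every $N$ and every temperature.

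## I. INTRODUCTION

The four-slave-boson method of Kotliar and Ruckenstein [1] presents the Gutzwiller approximation to the Hubbard model as a saddle point. Fluctuations about it are organized by giving the fermions $N$ components, expanding in $1/N$, and setting $N=1$ at the end. Early calculations met inconsistencies already at $U=0$, which led Jolicoeur and Le Guillou [2] to propose adjusting the bosonic hopping operator order by order.

Arrigoni and Strinati [3] traced the difficulty to the continuum limit of the functional integral. For the uniform paramagnet they derived a missing term in the Gaussian free energy, the "contribution from infinity". They also found numerically that the square-root hopping operator, taken without normal ordering, then gives no correction at $U=0$, $T=0$. In Ref. [4] they identified a local quantum number conserved at $U=0$ and extended this finding to all orders, again at $T=0$. Riegler, Seufert, Thomale and Wölfle [5] have recently included the high-frequency terms in the fluctuation free energy of the spin-rotation-invariant formulation. The $N=1$ functional integral has also been evaluated exactly for a two-site cluster [6].

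Two questions are addressed here. The first is whether the formal expansion describes the constrained quantum model. All-order results exist for other mean-field problems, such as Coulomb gases [7] and mean-field dynamics [8]. We know of none for slave bosons, where the constraints, the singular square roots and the fermionic entropy must be handled together. We prove the expansion to all orders, including for magnetic phases and density correlation functions, both of which were left for later work in Ref. [3].

The second question is whether the free-particle limit survives at $T>0$. It does not: the method acquires a spurious entropy that grows as $2\ln T$ per site. We remove it exactly by subtracting the unphysical states with a ghost. The device is the familiar one of the Koszul complex and of BRST quantization [9]. It is unrelated to the auxiliary orbitals of the "ghost" slave-boson theory [10].

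Section II defines the model and states the expansion. Section III treats the free-particle limit, and Section IV gives our conclusions. The Appendices contain the proof of the expansion.

## II. THE FOUR-SLAVE-BOSON METHOD AT FINITE TEMPERATURE

### A. The $N$-component model and the ghost variable

Consider $L$ sites with a Hermitian hopping matrix $t_{ij}$, where $t_{ii}=0$ and no site is isolated. The on-site energies $v_{i\sigma}$ are arbitrary and include the chemical potential. We write $\beta=1/T$ and often omit the site index.

Each site carries fermions $f_{\sigma a}$, $a=1,\dots,N$, with $n_\sigma=\sum_a f^\dagger_{\sigma a}f_{\sigma a}$. It also carries bosons $e,s_\uparrow,s_\downarrow,d$ with occupation numbers $m_b$, $b=e,\uparrow,\downarrow,d$. We add a ghost occupation $\gamma\in\{0,1\}$ and impose

$$\sum_b m_b+2\gamma=N,\qquad m_\sigma+m_d+\gamma=n_\sigma .\tag{1}$$

The one-boson space is $\mathbb C^2\otimes\mathbb C^2$. The bosons therefore carry two commuting angular momenta,

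$$J^-_\sigma=e^\dagger s_\sigma+s^\dagger_{-\sigma}d,\qquad J^z_\sigma=\tfrac12(m_\sigma+m_d-m_e-m_{-\sigma})=n_\sigma-\tfrac N2 .\tag{2}$$

By the Cauchy decomposition, the space of $B$ bosons is

$$\mathrm{Sym}^B(\mathbb C^2\otimes\mathbb C^2)=\bigoplus_{j=B/2,\,B/2-1,\dots\ \ge0}V_j\otimes V_j ,\tag{3}$$

where $V_j$ has spin $j$. In particular $\mathbf J_\uparrow^2=\mathbf J_\downarrow^2\equiv\mathbf J^2$. The electron operator and the Hamiltonian are

$$c_{\sigma a}=J^-_\sigma f_{\sigma a}\,[n_\sigma(N-n_\sigma+1)]^{-1/2},\tag{4}$$

$$H=\sum_{ij\sigma a}t_{ij}c^\dagger_{i\sigma a}c_{j\sigma a}+\sum_{i\sigma}v_{i\sigma}n_{i\sigma}+U\sum_iD_i ,\tag{5}$$

$$D=m_d+\gamma A,\qquad A=\tfrac12\left(1+J^z_\uparrow J^z_\downarrow/\mathbf J^2\right).\tag{6}$$

We set $c_{\sigma a}=0$ on $n_\sigma=0$ and $A=\frac12$ on $j=0$.

Each $\gamma_i$ is conserved. Let $Z_N[\gamma]$ be the trace of $e^{-\beta H}$ at fixed $\gamma=\{\gamma_i\}$, and define

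$$Z_N=Z_N[0],\qquad \tilde Z_N=\sum_\gamma(-1)^{\sum_i\gamma_i}Z_N[\gamma].\tag{7}$$

The ordinary trace $Z_N$ is the model of Refs. [3,4]. There the hopping operator is $e^\dagger R_\sigma s_\sigma+s^\dagger_{-\sigma}R_\sigma d$, with

$$R_\sigma=[(N-m_d-m_\sigma)(N-m_e-m_{-\sigma})]^{-1/2},$$

and on the intermediate state $R_\sigma$ equals the last factor in (4).

The signed trace $\tilde Z_N$ is the modification proposed here. In a functional integral it corresponds to one Grassmann field per site, periodic in imaginary time. For $N=1$, Eq. (1) forces $\gamma=0$, so $\tilde Z_1=Z_1$ is the Hubbard partition function for every $U$.

### B. Mean-field solution

The classical variables $x$ are two one-body density matrices $0\le\rho^\sigma\le1$ and a pair $q=(p_d,\varphi)$ at each site. Here $\rho^\sigma_{ij}$ stands for $\langle f^\dagger_{i\sigma a}f_{j\sigma a}\rangle$. With $\nu_{i\sigma}=\rho^\sigma_{ii}$, the boson fractions

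$$p_d,\qquad p_\sigma=\nu_\sigma-p_d,\qquad p_e=1-\nu_\uparrow-\nu_\downarrow+p_d$$

must be nonnegative. Define

$$z_\sigma=\frac{Y_\sigma}{\sqrt{\nu_\sigma(1-\nu_\sigma)}},\qquad Y_\sigma=\sqrt{p_ep_\sigma}+\sqrt{p_{-\sigma}p_d}\,e^{i\varphi},\tag{8}$$

$$h=\sum_{ij\sigma}t_{ij}\bar z_{i\sigma}z_{j\sigma}\rho^\sigma_{ij}+\sum_{i\sigma}v_{i\sigma}\nu_{i\sigma}+U\sum_ip_{i,d},\qquad \mathcal F=h-T\mathcal S,\tag{9}$$

where $\mathcal S=-\sum_\sigma\mathrm{tr}[\rho^\sigma\ln\rho^\sigma+(1-\rho^\sigma)\ln(1-\rho^\sigma)]$. The function $\mathcal F$ is continuous, because $|z_\sigma|\le1$ and $|\rho_{ij}|^2\le\nu_i(1-\nu_i)$ for $i\neq j$.

We call a saddle point $x_0$ **regular** if:

- it is the unique global minimum of $\mathcal F$;
- it is interior, so that all $p_b>0$, and all $\varphi_i=0$;
- the Hessian of $\mathcal F$ at $x_0$ is positive definite.

No spatial or spin symmetry is assumed. Symmetry-related ordered states can be separated by the fields $v_{i\sigma}$. Section III B shows that regularity always holds for small $|U|$.

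At $x_0$ we introduce the local quantities

$$\kappa_{i\sigma}=-\sum_jt_{ij}z_{i\sigma}z_{j\sigma}\rho^\sigma_{ij},\qquad \Lambda_b=\sum_\sigma2\kappa_\sigma\frac{\partial\ln Y_\sigma}{\partial p_b},\tag{10}$$

where the derivative treats the four $p_b$ as independent.

Both quantities are positive. Stationarity makes $\rho^\sigma$ the thermal density matrix of a one-body Hamiltonian with hopping $t_{ij}z_{i\sigma}z_{j\sigma}$. Hence $-\kappa_{i\sigma}$ is the covariance of the energy and the Fermi function in the local density of states. That covariance is strictly negative at a site which is not isolated.

A real variation of $z_\sigma$ changes $h$ by $-2\kappa_\sigma\,\delta\ln z_\sigma$. Stationarity in $p_d$ therefore reads

$$U=\Lambda_e+\Lambda_d-\Lambda_\uparrow-\Lambda_\downarrow .\tag{11}$$

The classical value of $\mathbf J^2/N^2$ is $j_0^2=Y_\sigma^2+(\nu_\sigma-\frac12)^2$, for either $\sigma$. That of $A$ is

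$$A_0=\tfrac12\left[1+(\nu_\uparrow-\tfrac12)(\nu_\downarrow-\tfrac12)/j_0^2\right]\in(0,1).$$

The energy of a ghost will turn out to be

$$\Omega=\Lambda_\uparrow+\Lambda_\downarrow+UA_0=(1-A_0)(\Lambda_\uparrow+\Lambda_\downarrow)+A_0(\Lambda_e+\Lambda_d)>0 .\tag{12}$$

### C. The $1/N$ expansion

Let $\omega_l=2\pi lT$, and choose real coordinates $\rho_\alpha$ for the density matrices. Let

$$\chi_{\alpha\alpha'}(\omega_l)=\int_0^\beta d\tau\,e^{i\omega_l\tau}\langle\hat\rho_\alpha(\tau)\hat\rho_{\alpha'}(0)\rangle_{\rm conn}$$

be the correlation function of the corresponding bilinears, for one fermion component in the mean-field state. With subscripts denoting second derivatives of $h$ at $x_0$, put

$$\mathcal M(\omega)=\begin{pmatrix}1+h_{\rho\rho}\chi(\omega)&h_{\rho q}\\ h_{q\rho}\chi(\omega)&h_{qq}+\omega\mathcal J\end{pmatrix},\qquad \mathcal J=\bigoplus_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{13}$$

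**Theorem 1.** *Fix a finite lattice and $T>0$, and suppose the saddle point is regular.*

*(a) There are coefficients $F_k$, with $F_0=\mathcal F(x_0)$, such that for every $K\ge1$*

$$-T\ln Z_N=NF_0+F_1+\frac{F_2}{N}+\dots+\frac{F_K}{N^{K-1}}+O(N^{-K}).\tag{14}$$

*The first correction is $F_1=F_1^{(c)}+F_1^{(d)}$, where*

$$F_1^{(c)}=\frac T2\,\ln\lim_{l_0\to\infty}\prod_{|l|\le l_0}\frac{\det\mathcal M(\omega_l)}{(\omega_l^2+T^2\delta_{l0})^{L}},\tag{15}$$

$$F_1^{(d)}=\frac12\sum_i\left[\sum_\sigma\frac{\kappa_{i\sigma}}{\nu_{i\sigma}(1-\nu_{i\sigma})}-\sum_b\Lambda_{ib}\right].\tag{16}$$

*(b) For large $N$, $\tilde Z_N$ is positive and $-T\ln\tilde Z_N$ has an expansion of the same form, with $\tilde F_0=F_0$ and*

$$\tilde F_1=F_1^{(c)}+F_1^{(d)}-T\sum_i\ln\left(1-e^{-\beta\Omega_i}\right).\tag{17}$$

*(c) For either trace, every correlation function of the $n_{i\sigma}$ at fixed imaginary times has an expansion to all orders in $1/N$. The leading term of the connected two-point function has Fourier coefficients given by the density elements of $N\,\mathrm{diag}(\chi,1)\,\mathcal M^{-1}$.*

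In particular, the leading charge and longitudinal spin correlations need no contribution from infinity. The proof is given in Appendices A–C and uses no functional integral.

### D. Interpretation of the "contribution from infinity"

The two terms of (4) have the bosonic amplitudes

$$\alpha_1=\sqrt{\frac{m_\sigma(m_e+1)}{n_\sigma(N-n_\sigma+1)}},\qquad \alpha_2=\sqrt{\frac{m_d(m_{-\sigma}+1)}{n_\sigma(N-n_\sigma+1)}}.\tag{18}$$

Let $\epsilon=1/N$, and let $N\nu_\sigma$ and $Np_d$ be the means of the initial and final values of $n_\sigma$ and $m_d$. In these midpoint variables, (18) amounts exactly to replacing $z_\sigma$ by

$$\frac{\sqrt{p'_ep'_\sigma}+\sqrt{p'_{-\sigma}p'_d}\,e^{i\varphi}}{\sqrt{(\nu_\sigma+\epsilon/2)(1-\nu_\sigma+\epsilon/2)}},\qquad p'_{e,d}=p_{e,d}+\frac\epsilon2,\quad p'_\sigma=p_\sigma+\frac\epsilon2-\gamma\epsilon .\tag{19}$$

Insert (19) in $h$ and add $\epsilon U\gamma A_0$ at each site. By (10), the coefficient of $\epsilon$ at $x_0$ is

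$$h_1[\gamma]=F_1^{(d)}+\sum_i\gamma_i\Omega_i .\tag{20}$$

Appendix C proves that this is the entire correction to (15). The result agrees with the known connection between continuum path integrals and symmetric ordering [11].

For the uniform paramagnet, the contribution from infinity of Ref. [3] has two parts. Put $X=\sum_\sigma\kappa_\sigma/[\nu_\sigma(1-\nu_\sigma)]$. The mean-field equations turn the first part, $-2\lambda_0^a+2\lambda_0^b-U/2$, into $-\frac12\sum_b\Lambda_b-X$. The second part, which contains the first derivatives of $R_\sigma$, equals $\frac32X$. Their sum is (16) per site.

## III. THE FREE-PARTICLE LIMIT

### A. Exact cancellation of the unphysical states

**Theorem 2.** *Let $U=0$. For every $N\ge1$, every $T>0$ and every finite lattice:*

*(a) $\tilde Z_N=Z_1^N$, and all time-dependent correlation functions of $c$ and $c^\dagger$ in the signed trace equal those of $N$ independent copies of the free fermions.*

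*(b) $\langle D_i\rangle$ in the signed trace is $N$ times the free-fermion double occupancy.*

*Consequently $-T\ln\tilde Z_N$ equals $N$ times the Hubbard free energy through first order in $U$.*

*Proof.* At one site, the sector $\gamma=0$ has $N$ bosons and contains $j=N/2,N/2-1,\dots$. The sector $\gamma=1$ has $N-2$ bosons and contains the same list without $j=N/2$.

By (1)–(3), a block $(\gamma,j)$ has exactly one state for each fermion configuration with $|M_\sigma|\le j$, where $M_\sigma=n_\sigma-N/2$. In that block $c_{\sigma a}$ acts as

$$f_{\sigma a}\left[\frac{(j+M_\sigma)(j-M_\sigma+1)}{n_\sigma(N-n_\sigma+1)}\right]^{1/2}.\tag{21}$$

For $\gamma=0$ this matrix element was found in Ref. [4]. The point is that it does not depend on $\gamma$.

At $U=0$ the Hamiltonian preserves every block. The blocks $(0,j)$ and $(1,j)$ therefore cancel in any signed trace, site by site. Only the block with all $j_i=N/2$ and $\gamma_i=0$ survives. It contains every fermion configuration, and there (21) equals $f_{\sigma a}$. This proves (a).

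For (b), only the block-diagonal part of $D$ contributes. Let $\mathbf j_{r\uparrow}$ and $\mathbf j_{r\downarrow}$ be the two spins $\frac12$ of the $r$-th of $B$ bosons. Then

$$m_d=\tfrac B4+\tfrac12(J^z_\uparrow+J^z_\downarrow)+W^z,\qquad \mathbf W=\sum_r\mathbf j_{r\uparrow}\,j^z_{r\downarrow}.$$

In $\mathbf J_\uparrow\cdot\mathbf W$, the one-boson terms sum to $\frac34J^z_\downarrow$. A pair of bosons contributes $(\mathbf j_{r\uparrow}\cdot\mathbf j_{r'\uparrow})(j^z_{r\downarrow}+j^z_{r'\downarrow})$. By Bose symmetry the pair is a triplet in both spins or a singlet in both, so this equals $\frac14(j^z_{r\downarrow}+j^z_{r'\downarrow})$. Hence $\mathbf J_\uparrow\cdot\mathbf W=\frac14(B+2)J^z_\downarrow$.

The projection theorem for vector operators now gives the block-diagonal part of $m_d$ as

$$\frac B4+\frac{M_\uparrow+M_\downarrow}2+\frac{(B+2)M_\uparrow M_\downarrow}{4j(j+1)},\tag{22}$$

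with the last term absent for $j=0$. The values for $B=N$ and $B=N-2$ differ by exactly $A$. The cancellation therefore persists with $D$ inserted. In the surviving block, (22) equals $n_\uparrow n_\downarrow/N$, whose free-fermion average is $N\nu_\uparrow\nu_\downarrow$. ∎

### B. Regularity of the saddle point at weak coupling

Let $U=0$. Let $\mathcal F_{\rm free}(\rho)$ be (9) with all $z=1$, and let $\rho_0$ be its unique minimizer. Direct expansion gives

$$1-|z_\sigma|^2=\frac{|Q|^2}{\nu_\sigma(1-\nu_\sigma)},\qquad Q=\sqrt{p_ep_d}\,e^{i\varphi}-\sqrt{p_\uparrow p_\downarrow}.\tag{23}$$

Choose independent random phases $\zeta_{i\sigma}$ with mean $z_{i\sigma}$, and let $\rho'$ be the average of the matrices $\bar\zeta_i\rho_{ij}\zeta_j$. Then $h$ is the free-fermion energy of $\rho'$, and concavity gives $\mathcal S(\rho')\ge\mathcal S(\rho)$. Thus

$$\mathcal F(x)\ge\mathcal F_{\rm free}(\rho')\ge\mathcal F_{\rm free}(\rho_0).$$

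By strict concavity, equality requires $\bar\zeta_i\rho_{ij}\zeta_j=(\rho_0)_{ij}$ almost surely. The covariance argument of Section II B shows that each row of $\rho_0$ has a nonzero off-diagonal entry. Independence then forces every $\zeta$ to be constant, so $Q=0$. The unique minimum is therefore $\rho=\rho_0$, $p_d=\nu_\uparrow\nu_\downarrow$, $\varphi=0$, where $z=1$. There (10) and (12) give

$$\Lambda_\uparrow+\Lambda_\downarrow=\Lambda_e+\Lambda_d=\Omega=\sum_\sigma\frac{\kappa_\sigma}{\nu_\sigma(1-\nu_\sigma)}.\tag{24}$$

Near this point, absorb the phases of $z$ into $\rho$ and use the complex $Q_i$ as coordinates in place of $q_i$. By (23),

$$\mathcal F=\mathcal F_{\rm free}(\rho)+\sum_i\Omega_i|Q_i|^2+\text{higher-order terms},$$

so the Hessian is positive definite.

By compactness and the implicit function theorem, a unique nondegenerate minimum persists for small $|U|$. It has $\varphi_i=0$, because $\mathcal F$ is even in each $\varphi_i$ once the phases are absorbed. The saddle point is thus regular in an interval around $U=0$, for every lattice and every $T>0$.

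### C. Failure of the ordinary trace

At $U=0$, Theorem 2 gives $\tilde F_k=0$ for all $k\ge1$. Equation (17) then determines the first correction of the ordinary method:

$$F_1\big|_{U=0}=T\sum_i\ln\left(1-e^{-\beta\Omega_i}\right)<0 .\tag{25}$$

This is the thermal free energy of one unphysical oscillator per site. By (16) and (24), $F_1^{(d)}=-\frac12\sum_i\Omega_i$. The contribution from infinity therefore cancels the zero-point energy of these oscillators, which accounts for the $T=0$ result of Ref. [3]. It leaves their thermal excitations in place.

At high temperature $\nu\to\frac12$ and $\kappa_{i\sigma}\simeq\frac\beta4\sum_j|t_{ij}|^2$. Hence

$$F_1\big|_{U=0}\simeq T\sum_i\ln\Big(2\beta^2\sum_j|t_{ij}|^2\Big).\tag{26}$$

This eventually exceeds in magnitude the exact free energy, which behaves as $-LT\ln4$.

Adjusting the hopping operator in the spirit of Ref. [2] does not help. Replace $R_\sigma$ by $R_\sigma(1+r_\sigma/N)$, where $r_\sigma$ is any real, temperature-independent function of the $m_b/N$ and of $1/N$ that is continuous, and smooth where all $m_b/N>0$. The proof of Theorem 1 is unchanged, and $F_1$ shifts by $-2\sum_{i\sigma}\kappa_{i\sigma}r_\sigma$. This shift tends to zero as $T\to\infty$, while (26) diverges.

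As an example, take two sites joined by a hopping $t>0$, at half filling and $U=0$. Then

$$F_0=-4T\ln\left(2\cosh\tfrac{\beta t}2\right),\qquad F_1=2T\ln\left(1-e^{-4\beta t\tanh(\beta t/2)}\right),\qquad\tilde F_1=0,$$

and $F_0$ is the exact free energy.

At finite $U$ the new term in (17) requires only mean-field data. For a uniform paramagnet with $\bar\varepsilon=L^{-1}\sum_{ij\sigma}t_{ij}\rho^\sigma_{ij}$, Eq. (12) becomes $\Omega=z^2|\bar\varepsilon|/p_\sigma+UA_0$. At half filling this is $\Omega=4|\bar\varepsilon|$.

## IV. CONCLUDING REMARKS

The $1/N$ expansion of the four-slave-boson method is asymptotic to all orders about any regular saddle point at $T>0$. Its first correction, however, contains unphysical thermal excitations. The signed trace (7) removes them exactly in the free-particle limit, at every $N$. At Gaussian order it adds the single local term in (17), which vanishes as $T\to0$ whenever the $\Omega_i$ stay bounded away from zero.

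The identities of Theorem 2 hold in every volume. The remainders in Theorem 1 are not claimed to be uniform in $L$ or as $T\to0$, and they do not bound the error at $N=1$. Beyond weak coupling, regularity is a finite-dimensional condition that must be checked, and it excludes the Mott saddle point $p_e=p_d=0$. The ghost does not alter the mean-field entropy. We have not treated the spin-rotation-invariant formulation.

## APPENDIX A: THE 1/N EXPANSION FOR POLYNOMIAL HAMILTONIANS

Consider the fermion Fock space together with a spin $\mathbf S_i$ of magnitude $N$ at each site. Put $E^\sigma_{ij}=\sum_af^\dagger_{i\sigma a}f_{j\sigma a}$. Let $\hat x$ collect the Hermitian components of $E^\sigma/N$ and $\mathbf S_i/N$. The classical space $\mathcal X$ consists of the matrices $0\le\rho^\sigma\le1$ and unit vectors $\mathbf r_i$.

Let $P(x,\epsilon)=P_0+\epsilon P_1+\cdots$ be a real polynomial, and let $H=NP(\hat x,1/N)$, with all products totally symmetrized. Assume that $\mathcal F_P=P_0-T\mathcal S$ has a unique minimum $x_0$ on $\mathcal X$, interior and nondegenerate, with value $F_0$.

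The polynomial $|\mathbf r_i|^2-1-\epsilon$ represents the zero operator. Adding multiples of it, we arrange that $\nabla_{\mathbf r_i}P_0(x_0)=-2T\mathbf r_{i0}$. Define

$$H_0=N\left[P_0(x_0)+\nabla P_0(x_0)\cdot(\hat x-x_0)\right],\qquad V=H-H_0 .$$

Up to a constant, $H_0$ describes $N$ independent copies of free fermions, plus $2T\sum_ik_i$ with $k_i=N-\mathbf r_{i0}\cdot\mathbf S_i\in\{0,\dots,2N\}$. Therefore

$$\mathrm{Tr}\,e^{-\beta H_0}=e^{-\beta NF_0}(1-e^{-2})^{-L}\left[1+O(e^{-4N})\right].\tag{A1}$$

Set $u=N^{-1/2}$ and $\xi=(\hat x-x_0)/u$. Then $V$ is a finite linear combination of terms $u^{p+2l-2}\xi_{\alpha_1}\cdots\xi_{\alpha_p}$ with $l\geq0$, $p+2l\ge2$ and $p\le\bar p$, for a fixed $\bar p\ge2$. We study the entire function

$$f_N(w)=\mathrm{Tr}\,e^{-\beta(H_0+wV)}\big/\,\mathrm{Tr}\,e^{-\beta H_0}.$$

We bound it in a strip, expand it near $w=0$, and continue the expansion to $w=1$. Constants $c,C$ do not depend on $N$ and may change from line to line.

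### 1. A polynomial bound in a strip

For real $w$, the mean-field functional of $H_0+wV$ is $(1-w)\mathcal F_{\rm lin}+w\mathcal F_P$, where $\mathcal F_{\rm lin}$ is that of $H_0$. Both $\mathcal F_{\rm lin}$ and $\mathcal F_P$ are at least $F_0+c|x-x_0|^2$, and they differ by at most $C|x-x_0|^2$. The combination is therefore at least $F_0$ for $-w_1\le w\le1+w_1$, with some $w_1>0$.

Decompose the Hilbert space under $G=U(L)^2\times SU(2)^L$. There are polynomially many highest weights $\lambda$, and each irreducible representation has polynomially bounded dimension. Its multiplicity is at most the dimension of the weight space,

$$\prod_{k,\sigma}\binom N{\lambda_{k\sigma}}\le e^{N\mathcal S(\lambda/N)}.$$

Within one representation we use coherent states, as in Refs. [12]. Let $\Pi_g=g|\lambda\rangle\langle\lambda|g^{-1}$ and $x(g)=\mathrm{Tr}\,\hat x\Pi_g\in\mathcal X$. Split $g^{-1}\hat x_\alpha g$ into raising, diagonal and lowering parts. The raising part annihilates $|\lambda\rangle$. The lowering part annihilates $\langle\lambda|$, so it acts on $|\lambda\rangle\langle\lambda|$ as a commutator. Thus

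$$\hat x_\alpha\Pi_g=\left[x_\alpha(g)+N^{-1}\mathcal D_\alpha\right]\Pi_g ,$$

where $\mathcal D_\alpha$ is a smooth complex vector field on $G$, independent of $\lambda$ and $N$.

Apply this repeatedly to the resolution of the identity by the $\Pi_g$, and integrate by parts. The operator $P(\hat x,1/N)$ becomes an integral of the $\Pi_g$ with weight $P_0(x(g))+O(1/N)$, uniformly in $\lambda$. The same holds for $(H_0+wV)/N$. The lowest eigenvalue of $H_0+wV$ in the representation is consequently at least $NF_0+NT\mathcal S(\lambda/N)-C$. Summing over $\lambda$ gives $f_N(w)\le CN^c$.

For Hermitian $X$ and $X'$, the Trotter formula and Hölder's inequality give $\|e^{X+iX'}\|_p\le\|e^X\|_p$ in every Schatten norm. Hence

$$|f_N(w)|\le CN^c\qquad\text{for }-w_1\le\mathrm{Re}\,w\le1+w_1 .\tag{A2}$$

### 2. Expansion in a small disc

We first show that a time-ordered moment of $p$ factors $\xi$ in the Gibbs state of $H_0$ is, up to an exponentially small error, a polynomial in $u$ of parity $(-1)^p$. This polynomial satisfies

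$$|\langle\xi\cdots\xi\rangle|\le(Cp)^{p/2}\qquad\text{for complex }|u|\le\tfrac12p^{-1/2}.\tag{A3}$$

The state is a product, so fermions and spins can be treated separately.

For the fermions, the mean of $\xi$ vanishes by stationarity. A cumulant of order $r\ge2$ is $u^{r-2}$ times a one-component cumulant, which is at most $C^rr!$. The sum over partitions is bounded by $C^pp!$ times the coefficient of $y^p$ in $\exp[y^2/(1-|u|y)]$. Evaluating this series at $y=\sqrt p$ gives (A3).

For a spin, the Dyson–Maleev similarity transformation [13] turns the $\xi$ into linear combinations of

$$b,\qquad b^\dagger(1-u^2b^\dagger b/2),\qquad u\,b^\dagger b,$$

where $b^\dagger b=k$. Along a product of $p$ factors starting at level $k$, each factor is at most $C\sqrt p\,(1+k/p)^{3/2}$. The product is at most $(Cp)^{p/2}e^{3k/2}$, which is summable against the Gibbs weight $e^{-2k}$. Extending the sum beyond $k=2N$ costs $(Cp)^{p/2}O(e^{-N})$ and yields a polynomial in $u$. Its parity follows because ladder operators must occur in pairs.

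Now expand $f_N$ in its Dyson series. The coefficient of $w^m$ contains at most $C^m$ terms, integrated over a simplex of volume $\beta^m/m!$. Each term is a moment of order $p\le\bar pm$, multiplied by a power of $u$ with exponent at least $\max(0,p-2m)$. By (A3), each is at most $C^mm^m$ for $|u|\le u_m=(4\bar pm)^{-1/2}$.

Thus, for $m\le(\ln N)^2$, the coefficient equals an even polynomial $a_m(u)$ up to $O(C_1^me^{-N})$, and $|a_m|\le C_1^m$ on $|u|\le u_m$. By Cauchy's estimate, truncating $a_m$ before order $u^{2K}$ costs at most $2C_1^m(u/u_m)^{2K}$.

These bounds are summable over $m$ in the disc $|w|\le\frac12\min(w_1,C_1^{-1})$. In that disc, the terms of $f_N$ with $m>(\ln N)^2$ sum to $O(N^c2^{-(\ln N)^2})$, by (A2). Therefore, uniformly in the disc and for every $K$,

$$f_N(w)=\sum_{k<K}N^{-k}f^{(k)}(w)+O(N^{-K}),\tag{A4}$$

with analytic coefficients $f^{(k)}$.

### 3. Continuation to $w=1$

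We use the two-constants theorem in the following form. For each compact subset of the open strip there is $\theta>0$ such that every bounded analytic function $g$ on the strip satisfies, on that subset,

$$|g|\le\big(\sup\nolimits_{\rm disc}|g|\big)^\theta\big(\sup\nolimits_{\rm strip}|g|\big)^{1-\theta}.$$

Interpolate the values $f_N,f_{2N},\dots,f_{KN}$ at $\epsilon=1/N,\dots,1/(KN)$ by a polynomial in $\epsilon$ of degree less than $K$. Its $k$-th coefficient $g_{k,N}$ is $N^k$ times a fixed linear combination of these values. It equals $f^{(k)}+O(N^{k-K})$ in the disc and is $O(N^{k+c})$ in the strip.

On the compact set, $g_{k,N+1}-g_{k,N}$ is then $O(N^{k+c-\theta K})$, which is summable for large $K$. Exhausting the strip by rectangles, we see that every $f^{(k)}$ extends analytically to it.

Apply the two-constants theorem again, in a rectangle containing the disc and $w=1$, to the remainder in (A4). At $w=1$ it is $O(N^{c-\theta K})$, with $\theta$ independent of $K$. Since $K$ is arbitrary, (A4) holds at $w=1$ to all orders.

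### 4. The leading coefficient and correlation functions

At $u=0$ the moments obey Wick's theorem, with a propagator $\chi_0(\omega_l)$, and $V=P_1(x_0)+\frac12\xi P_0''\xi$. Summing the ring diagrams for small $w$ gives

$$f^{(0)}(w)^2\,e^{2\beta wP_1(x_0)}\,\Delta(w)=1,\qquad \Delta(w)=\prod_l\det\left[1+wP_0''\chi_0(\omega_l)\right].\tag{A5}$$

The product is symmetric in $l$, because the symmetrized equal-time contraction is the symmetric Fourier sum. The $1/\omega_l$ terms cancel between $l$ and $-l$, so $\Delta$ is entire. Equation (A5) therefore holds throughout the strip, and neither $\Delta$ nor $f^{(0)}$ vanishes there. Since $f_N(1)>0$, we have $f^{(0)}(1)>0$.

We may thus take logarithms. The free energy has an expansion of the form (14), with

$$F_1=\left[P_1(x_0)-LT\right]+\left[LT\ln(2\sinh1)+\tfrac T2\ln\Delta(1)\right].\tag{A6}$$

Finally, insert $r$ factors $\xi$ at fixed times in the numerator of $f_N$. By Hölder's inequality, (A2) changes by a factor $CN^{r/2}$. The bound on $a_m$ changes by a fixed power of $m$, and its parity in $u$ becomes $(-1)^r$. Steps 2 and 3 apply as before.

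For small $w$ the leading two-point function is $\chi_0(1+wP_0''\chi_0)^{-1}$. This formula continues to $w=1$, because $\Delta\ne0$ in the strip and the difference from $\chi_0$ is $O(l^{-2})$.

## APPENDIX B: REDUCTION OF THE SLAVE-BOSON HAMILTONIAN TO POLYNOMIALS

Fix $\gamma$. We enclose $H$ between two polynomial Hamiltonians that agree to arbitrarily high order at the saddle point.

### 1. Elimination of the constraints

A constrained state is specified by the fermion configuration and by $m_d$, with

$$m_\sigma=n_\sigma-m_d-\gamma,\qquad m_e=N-n_\uparrow-n_\downarrow+m_d .$$

Identify $m_d$ with $S^z+N$ for a spin of magnitude $N$. Classically, $r^z=p_d-1$ and $r^-=|r^-|e^{i\varphi}$. This adds *forbidden* states, on which some $m_b<0$.

On allowed states the amplitudes (18) are at most 1. Extend them by taking the positive part of each factor in the numerators and then replacing $\alpha$ by $\min(\alpha,1)$. A move with nonzero amplitude has both affected occupations nonnegative before and after it, and leaves the other two unchanged. Allowed and forbidden states are therefore not coupled.

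The second move can be written as

$$S^-\alpha_2\,[m_d(2N-m_d+1)]^{-1/2}.$$

No new singularity arises, since $\sqrt{m_d}$ cancels and $\alpha_2=0$ for $m_d>N$.

Add to $H$ a large constant times the sum of the negative parts of the $m_b$. The extended $\mathcal F$ is continuous on the compact space $\mathcal X$. For a large enough constant its unique minimum is still $x_0$, so

$$\mathcal F\ge F_0+c|x-x_0|^2\quad\text{on }\mathcal X .\tag{B1}$$

### 2. Approximation of the square roots

Let $\hat y$ denote the commuting variables $n_{i\sigma}/N$ and $m_{i,d}/N$, and put $\Theta(y)=|y-y_0|^2+\epsilon^2$. Fix $K\ge2$ and a small $\eta>0$.

Suppose an operator $X$ shifts $N\hat y$ by a fixed integer vector and has norm at most $\eta\Theta(y)^K$ on each eigenspace $\hat y=y$. Such a shift changes $\Theta$ by a bounded factor, so the Cauchy–Schwarz inequality gives

$$\pm(X+X^\dagger)\le C_K\eta\,\Theta(\hat y)^K .\tag{B2}$$

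The amplitudes are discontinuous at $\nu=0,1$, but the hopping is small there. Indeed, $E_{ij}$ is an $SU(2)$ raising operator whose spin is at most $\min\{(n_i+n_j)/2,\,N-(n_i+n_j)/2\}$. On an eigenspace of $\hat y$ this gives

$$\|E_{ij}\|^2\le\min\{n_j(n_i+1),\,(N-n_i)(N-n_j+1)\}.$$

Cut off each hopping term continuously where either density is within $\delta$ of 0 or 1. For large $N$, the error in $H/N$ has norm $O(\sqrt\delta)$ and is supported at a fixed distance from $y_0$. For small $\delta$ it satisfies (B2).

What remains of $H/N$, apart from the term containing $A$, is a finite sum of monomials in $E_{ij}/N$ and $S^\pm/N$ times functions $a(\hat y,\epsilon)$. Each $a$ is continuous, and smooth near $(y_0,0)$.

Subtract from $a$ its Taylor polynomial of degree $2K$ and divide by $\Theta^K$. The quotient is continuous, so by the Weierstrass theorem it lies within $\eta$ of a polynomial. Hence $a$ lies within $\eta\Theta^K$ of a polynomial, and (B2) applies to the error.

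### 3. The ghost term

The operator $A$ is a bounded function of the commuting operators $J^z_\sigma/N$ and $\mathbf J^2/N^2$. It is smooth near their classical values, because $j_0>0$. Thus $A_-\le A\le A_+$, where $A_\pm$ is the Taylor polynomial of degree $2K-1$, plus or minus a constant times the $K$-th power of the sum of squared deviations.

The off-diagonal part of $\mathbf J^2$ is $s_\uparrow^\dagger s_\downarrow^\dagger ed+\text{h.c.}$ Extend it by positive parts as in step 1, and set $A=(A_++A_-)/2$ on forbidden states. Then approximate the coefficients of $\mathbf J^2/N^2$ as in step 2. The resulting errors in $A_\pm$ are bounded by $C\Theta^K$. After this replacement, $A_+-A_-$ is a sum of products of $2K$ polynomials in $\xi$ and $u$, each divisible by $u$.

### 4. Comparison of traces

Let $\Pi_f$ project onto the forbidden states. They lie at a fixed distance from $y_0$, so $T\Pi_f\le\eta N\Theta^K$ for large $N$. Collecting the estimates, we obtain Hermitian polynomial Hamiltonians with

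$$H_-\le H\le H+T\Pi_f\le H_+ .\tag{B3}$$

The difference $H_+-H_-$ is a polynomial in $\xi$ and $u$ divisible by $u^{2K-2}$.

The commutation relations bring $H_\pm$ to the symmetrized form of Appendix A. Their leading symbols differ from $h$ by at most $C_K\eta|y-y_0|^{2K}$. By (B1), both satisfy the assumptions of Appendix A for small $\eta$, with the same $H_0$.

Their coefficients $f^{(k)}$ agree for $k<K-1$ in the disc, and hence at $w=1$. Monotonicity of the trace exponential shows that the four partition functions in (B3) agree up to a factor $1+O(N^{1-K})$. Comparing the middle two shows that the forbidden states have relative weight $O(N^{1-K})$. Since $K$ is arbitrary, every $Z_N[\gamma]$ has the expansion (14).

For correlation functions, let $\mathcal G$ be the Gibbs state of $H$ on the allowed subspace and $\mathcal G_-$ that of $H_-$. Since $H_-\le H$, their relative entropy is at most

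$$\ln\left(\mathrm{Tr}\,e^{-\beta H_-}/Z_N[\gamma]\right)=O(N^{1-K}).$$

Pinsker's inequality gives $\|\mathcal G-\mathcal G_-\|_1=O(N^{(1-K)/2})$. For positive semidefinite matrices and $0<\theta\le1$ one has [14]

$$\|\mathcal G^\theta-\mathcal G_-^\theta\|_{1/\theta}\le\|\mathcal G-\mathcal G_-\|_1^\theta .$$

A correlation function has the form $\mathrm{Tr}[\mathcal G^{\theta_1}\xi\cdots\mathcal G^{\theta_r}\xi]$ with $\sum_k\theta_k=1$. By Hölder's inequality, replacing $\mathcal G$ by $\mathcal G_-$ changes it by $O(N^{r/2-\theta(K-1)/2})$, where $\theta$ is the smallest nonzero $\theta_k$. Since $K$ is arbitrary, the expansions of Appendix A carry over.

## APPENDIX C: EVALUATION OF THE GAUSSIAN TERM

### 1. The local term

The first bracket in (A6) is the coefficient of $\epsilon$ in $P$ when each spin is evaluated at radius $1+\epsilon/2$, because the radial derivative of $P_0$ is $-2T$. The added multiples of $|\mathbf r|^2-1-\epsilon$ are $O(\epsilon^2)$ at that radius.

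Since $P_0$ is stationary along the spheres, we may hold $r^z=p_d-1$ fixed. Then

$$|r^-|^2=(p_d+\epsilon/2)(2-p_d+\epsilon/2).$$

This is exactly the squared matrix element of $S^-/N$, expressed in the midpoint variable $p_d$.

A hopping term is a product $X$ of mutually commuting generators, times a coefficient $a$ evaluated at the midpoint of the transition. It equals $\frac12\{X,a(\hat y)\}+O(\epsilon^2)$, whose symmetrized symbol is $Xa+O(\epsilon^2)$. The first bracket in (A6) is therefore given by the substitution (19), and equals (20).

### 2. The determinant

At $u=0$ the longitudinal spin fluctuation vanishes. The transverse fluctuations form a canonical pair, the rescaled deviations of $(p_d,\varphi)$, with commutator $i$.

Under $H_0$ this pair is an oscillator of frequency $2T$. Its propagator is $(\mathcal K+\omega\mathcal J)^{-1}$, where $\mathcal K$ is the Hessian along the spheres of the linear part of $P_0$, and

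$$\det(\mathcal K+\omega\mathcal J)=(4T^2+\omega^2)^L .$$

Since $\mathcal K+(P_0'')_{qq}=h_{qq}$, it follows that

$$\det\left[1+P_0''\chi_0(\omega)\right]=\frac{\det\mathcal M(\omega)}{(4T^2+\omega^2)^L}.$$

Together with

$$(2\sinh1)^2=\prod_l\frac{4T^2+\omega_l^2}{\omega_l^2+T^2\delta_{l0}},$$

this turns the second bracket in (A6) into (15). The same substitution gives the propagator in Theorem 1(c), which is independent of $\gamma$.

By (20), $Z_N[\gamma]/Z_N\to\exp(-\beta\sum_i\gamma_i\Omega_i)$. Summing over the finitely many $\gamma$ gives

$$\tilde Z_N/Z_N\to\prod_i\left(1-e^{-\beta\Omega_i}\right)>0 .$$

The signed trace and its correlation functions thus have expansions to all orders as well, and (17) follows. This completes the proof of Theorem 1. ∎

### 3. Comparison with the radial gauge

The continuum term of Ref. [3] is the determinant for four amplitudes, one phase and three Lagrange multipliers per site, after the fermions are integrated out. Its Jacobian factors convert the amplitudes to the fractions $p_b$.

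At Gaussian order, the fermion integration is the Schur complement of a block $\chi^{-1}$ for the variables $\rho$; a singular $\chi$ is handled by continuity. One may instead keep $\rho$ and eliminate the multipliers together with $p_e,p_\uparrow,p_\downarrow$. The constraints are linear with unit Jacobian, and the result is $\det\mathcal M$.

Equation (15) therefore coincides with the continuum term of Ref. [3], except that the static mode is normalized by $T^2$ here and by 1 there. The difference vanishes as $T\to0$.

## REFERENCES

[1] G. Kotliar and A. E. Ruckenstein, Phys. Rev. Lett. **57**, 1362 (1986).

[2] Th. Jolicoeur and J. C. Le Guillou, Phys. Rev. B **44**, 2403 (1991).

[3] E. Arrigoni and G. C. Strinati, *On the correct continuum limit of the functional-integral representation for the four-slave-boson approach to the Hubbard model: Paramagnetic phase*, arXiv:cond-mat/9501132.

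[4] E. Arrigoni and G. C. Strinati, *On an exact criterion for choosing the hopping operator in the four-slave-boson approach*, arXiv:cond-mat/9508058.

[5] D. Riegler, J. Seufert, R. Thomale and P. Wölfle, Phys. Rev. B **113**, 155131 (2026), arXiv:2503.09696.

[6] V. H. Dao and R. Frésard, arXiv:2402.05701.

[7] G. Borot, A. Guionnet and K. K. Kozlowski, arXiv:1312.6664.

[8] T. Paul and M. Pulvirenti, arXiv:1710.03618.

[9] M. Henneaux and C. Teitelboim, *Quantization of Gauge Systems* (Princeton University Press, 1992).

[10] N. Lanatà, arXiv:2109.10320.

[11] F. A. Berezin, Sov. Phys. Usp. **23**, 763 (1980); O. Urbański, arXiv:2602.02466.

[12] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); B. Simon, Commun. Math. Phys. **71**, 247 (1980).

[13] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); S. V. Maleev, Sov. Phys. JETP **6**, 776 (1958).

[14] T. Ando, Math. Z. **197**, 403 (1988). The inequality goes back to Birman, Koplienko and Solomyak.
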